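# Every planar Laman graph is the contact graph of a generic disc packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly, Gortler and Theran proved that a disc packing with algebraically independent radii has a planar, (2,3)-sparse contact graph, and asked whether every such graph occurs. We prove that it does. More strongly, every packing with a (2,3)-sparse contact graph can be made stress-free, with generic radii, by an arbitrarily small perturbation that preserves the contact graph.

## 1. Introduction

Graphs are finite and simple. A graph is *sparse* if every set of $s\ge2$ vertices spans at most $2s-3$ edges. A sparse graph with $n$ vertices and $2n-3$ edges is a *Laman graph*.

A *packing* is a finite family of closed round discs with disjoint interiors. Its *contact graph* records which discs touch. Its radii are *generic* if they are algebraically independent over $\mathbb Q$.

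A *stress* of a framework $(G,p)$ is a family of edge weights with $\sum_j\omega_{ij}(p_i-p_j)=0$ at every vertex $i$. A packing is *stress-free* if the framework formed by its centres and contacts has no nonzero stress. For Laman graphs, this is equivalent to infinitesimal rigidity.

### Previous results

By the Koebe–Andreev–Thurston theorem [11], every planar graph is a contact graph. That theorem gives no control over the radii.

Connelly, Gortler and Theran [6] proved that a packing with generic radii is stress-free and has a planar sparse contact graph. They asked whether every planar sparse graph arises, and showed that it suffices to find one stress-free packing of the graph.

Dewar restates the problem in [7, 8]. The strongest result towards it that I know is his analogue for other shapes [7]: for a comeagre set of centrally symmetric convex bodies, every planar (2,2)-sparse graph has a stress-free packing by homothets. This set of bodies excludes the disc.

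### New results

**Theorem 1.** *A graph is the contact graph of a disc packing with generic radii if and only if it is planar and sparse.*

In particular, these contact graphs can be recognised in polynomial time. Let $S_G$ be the space of packings in the plane with contact graph exactly $G$. Theorem 1 follows from [6], [11] and the following stronger statement.

**Theorem 2.** *Let $G$ be planar and sparse. The stress-free packings form an open dense subset of $S_G$, and the packings with generic radii are dense in $S_G$.*

**Corollary 3.** *For planar sparse $G$, packings with generic radii are also dense among the spherical packings, and among the hyperbolic packings, with contact graph $G$.*

### Method

Alam, Eppstein, Kaufmann, Kobourov, Pupyrev, Schulz and Ueckerdt [1] represent sparse plane graphs by contacts of circular arcs. They generate the graphs by Henneberg-type moves and perform each move on the representation, replacing one arc by nearly coincident copies.

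We follow this plan. For discs, the moves create overlaps, so we perform them in an analytic continuation of the space of packings.

- At a quadrilateral face, we deform two opposite discs until they coincide (Section 3).
- If there is no quadrilateral face, we undo a Henneberg move. Over the complex numbers, we then make the restored edge an *internal* tangency. The main new ingredient is a counting lemma showing that nothing degenerates there (Section 4).

### Facts used

**(F1)** The sparse edge sets of a graph are the independent sets of a matroid. A Laman graph $G$ with at least three vertices is 2-connected and has a vertex $y$ of degree 2 or 3. If $\deg y=2$, then $G-y$ is Laman. If $\deg y=3$, then $G-y+ab$ is Laman for some nonadjacent neighbours $a,b$ of $y$. See [13].

**(F2)** (Cauchy's index lemma; see [5, 6].) Give signs to some edges of a plane graph, and suppose that $s>0$ vertices meet a signed edge. The total number of sign changes around these vertices is at most $4s-8$.

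**(F3)** (Connelly–Gortler [5].) Suppose the contact graph of a packing is a triangulation, and the two vertices opposite an edge $e$ are nonadjacent. Then a continuous path of packings, keeping all contacts other than $e$, leads to a packing whose contact graph is obtained by flipping $e$.

**(F4)** A plane graph with at least four vertices is 3-connected if its faces are bounded by cycles, any two of which meet in nothing, one vertex or one edge [12].

## 2. Configurations of discs

We work on the Riemann sphere. Give $\mathbb R^4$ the form of signature $(+,+,+,-)$. Represent points by the null vectors
$$\xi(q)=\Big(q,\tfrac{|q|^2-1}2,\tfrac{|q|^2+1}2\Big),\qquad \xi(\infty)=N=(0,0,1,1).$$
Discs correspond to vectors $x$ with $\langle x,x\rangle=1$, via $D=\{q:\langle x,\xi(q)\rangle\ge0\}$. The Euclidean disc with centre $p$ and radius $r$ has
$$x=\frac1r\Big(p,\tfrac{|p|^2-r^2-1}2,\tfrac{|p|^2-r^2+1}2\Big),\qquad \langle x,N\rangle=-\frac1r .$$
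Möbius transformations act as the connected Lorentz group, so they preserve $g_{ij}=\langle x_i,x_j\rangle$. For Euclidean discs,
$$g_{ij}=\frac{r_i^2+r_j^2-|p_i-p_j|^2}{2r_ir_j}.\tag{1}$$

Two discs *touch* if they meet in exactly one point $q$. Then $g_{ij}=-1$, and $x_i+x_j$ is a positive multiple of $\xi(q)$. The null vectors of three distinct points are linearly independent. Three discs with disjoint interiors have no common point.

A *configuration* is any family of discs. It is *Euclidean* if no disc contains $\infty$, and *in general position* if moreover no three centres are collinear.

Every packing of at least three discs can be put in general position by a Möbius transformation. Indeed, any three of its vectors are independent, since $g_{ij}\le-1$ makes their Gram determinant negative. Their centres are collinear exactly when their span contains $N$. So it suffices to send a generic uncovered point to $\infty$.

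A linear relation $\sum\omega_{ij}\,dg_{ij}=0$ is equivalent to
$$\sum_j\omega_{ij}(x_j-g_{ij}x_i)=0\quad\text{for every }i.\tag{2}$$
The next lemma is the Cauchy argument of [2, 5, 6], allowing one overlapping pair.

**Lemma 4.** *Consider a configuration indexed by the vertices of a plane graph. Suppose every edge, apart from at most one exceptional edge $uv$, joins touching discs. At each vertex not on the exceptional edge, suppose the contact points are distinct and occur in the cyclic order of the embedding. If there is an exceptional edge, suppose neither of $D_u,D_v$ contains the boundary of the other. Then the differentials $dg_e$ are independent.*

*Proof.* Sign the edges in the support of a nonzero solution of (2), and suppose they meet $s$ vertices.

At such a vertex not on the exceptional edge, (2) is a relation among null vectors of distinct points of a circle. If there were at most two sign changes, some disc would strictly separate the positive points from the negative ones. Pairing (2) with its vector gives a contradiction. So there are at least four sign changes.

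At $u$, choose $q\in\partial D_u$ outside all neighbouring discs. Pairing (2) with $\xi(q)$ shows that both signs occur at $u$ if either does. The same holds at $v$. The total is therefore at least $4s-4$, contradicting (F2). ∎

For a graph $G=(V,E)$, let $M(G)$ be the set of configurations at which $g_e=-1$ for all $e\in E$ and these $dg_e$ are independent. It is a real analytic manifold, and its connected components are Möbius invariant.

A *$G$-packing* is a packing indexed by $V$ whose contact graph contains $G$. By Lemma 4, every $G$-packing lies in $M(G)$. The set $S_G$ is open in $M(G)$.

Call a component of $M(G)$ **good** if the map
$$x\longmapsto(\langle x_i,N\rangle)_{i\in V}\tag{3}$$
is a submersion at some point of it. By analyticity, it is then a submersion on an open dense subset of the component.

*At a Euclidean configuration in $M(G)$, the map (3) is a submersion if and only if $(G,p)$ is stress-free.* To see this, write the Jacobian of the equations $|p_i-p_j|^2=(r_i+r_j)^2$ as $[R\mid L]$, where $R$ is the rigidity matrix. The Jacobian is surjective. Its kernel projects onto all radius variations exactly when $\operatorname{im}L\subseteq\operatorname{im}R$, that is, when $R$ is surjective.

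**Lemma 5.** *If $G$ and an induced subgraph $G[X]$ are Laman, then the restriction $M(G)\to M(G[X])$ is a submersion at every $G$-packing.*

*Proof.* It suffices to show that the $dg_e$, for $e$ outside $G[X]$, are independent on variations of the discs outside $X$. Otherwise some nonzero $\omega$, supported outside $G[X]$, satisfies (2) at all vertices outside $X$.

Let $Y\ne\emptyset$ be the set of vertices outside $X$ that meet the support. Each meets at least four edges of the support, since three distinct contact points give independent vectors. Writing $e(\cdot)$ for edge counts, sparsity gives
$$4|Y|\le e(Y)+\big(e(X\cup Y)-e(X)\big)\le(2|Y|-2)+2|Y|,$$
a contradiction. ∎

## 3. Deforming and merging discs

Our first deformation is a weak relative of a theorem of Brooks [3].

**Lemma 6 (completion).** *Take a packing of at least three "old" discs with connected contact graph $\Gamma$. One can add new discs and then deform through packings, losing no contact, to reach a triangulated packing with these properties.*

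1. *The old discs still have contact graph $\Gamma$.*
2. *Between consecutive old neighbours $a,b$ of an old vertex $y$, the neighbours of $y$ form a path $y_1,\dots,y_m$ of new vertices, with $m\ge3$. Every new vertex lies on such a path.*
3. *The old neighbours of $y_1$ are $y,a$, and those of $y_m$ are $y,b$. The only old neighbour of any other $y_i$ is $y$.*

*Proof.* Work in a Euclidean position. At each contact, put a small disc in each of the two cusps, touching both old discs and no other disc.

Each boundary arc between consecutive old contacts now has a cusp disc near either end. Join these two by a chain of discs of a common radius $\epsilon$, touching the arc and touching each other consecutively. The real number of steps needed to span the arc depends continuously on $\epsilon$ and tends to infinity as $\epsilon\to0$. So the chain closes exactly for arbitrarily small $\epsilon$. For small enough choices, no other intersections occur.

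The resulting contact graph $\Gamma^+$ has properties 1–3. All faces at old vertices are triangles, and the remaining faces are bounded by disjoint induced cycles of new vertices. By (F4), $\Gamma^+$ is 3-connected.

Fix the three discs of a triangle $\Delta$. We claim that the $\Gamma^+$-packings with these discs fixed form a compact set. Along a subsequence of any sequence, each disc converges to a disc or a point. It cannot converge to the whole sphere, since it avoids the interior of a fixed disc. A connected component of the set of vertices whose discs collapse converges to a single point. Its neighbours converge to interior-disjoint discs through that point, so there are at most two of them. They separate the component from a vertex of $\Delta$, contradicting 3-connectivity. This proves the claim.

In the path component of our packing in this compact semialgebraic set, choose a packing with the most contacts. Let $T$ be its contact graph, and let $Y$ be its path component among $T$-packings with $\Delta$ fixed. Then $Y$ is compact, and all its members have contact graph $T$.

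If $T$ is not a triangulation, some nonedge $ij$ can be drawn in a face. Maximise $g_{ij}$ on $Y$. By Lemma 4, we can increase $g_{ij}$ further while keeping the contacts of $T$. A Möbius transformation near the identity then restores the discs of $\Delta$, a contradiction.

So $T$ is a triangulation. By planarity, no old vertex has gained a neighbour beyond those in $\Gamma^+$. ∎

**Lemma 7 (closing a corner).** *Suppose $a,y,b$ are consecutive on a face $F$ of $\Gamma$, with $a,b$ distinct and nonadjacent. The packing of Lemma 6 can be deformed through packings to a triangulated packing in which $ayb$ is a face. Only edges inside $F$ change.*

*Proof.* Apply (F3) to $yy_1,\dots,yy_m$ in order. The new edges are $ay_2,\dots,ay_m,ab$, none of which was present before. ∎

**Lemma 8 (merging).** *Take a packing whose contact graph $T$ is a triangulation with at least five vertices. Let $uv$ be an edge whose ends have exactly two common neighbours $a,b$. There is a path in $M(T-uv)$, starting at this packing, with a limit point at which $D_u=D_v$ and the discs form a $(T/uv)$-packing.*

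*Proof.* Both $T$ and $T/uv$ are triangulations with at least four vertices, so both are 3-connected. Fix the discs of a triangle $\Delta$ of $T-uv$. Call a configuration with these fixed discs *admissible* if:

- discs adjacent in $T-uv$ touch, and discs nonadjacent in $T$ are disjoint;
- $c:=g_{uv}$ lies in $[-1,1)$;
- at each vertex other than $u,v$, the contact points are distinct and in their original cyclic order.

Placing $\infty$ inside $D_a$ and using (1), we see that $D_u,D_v$ touch if $c=-1$, and that their boundaries cross if $|c|<1$. Thus Lemma 4 applies to $T$.

The Möbius group acts transitively on triples of mutually touching discs. Hence the $3|V(T)|-9$ functions $g_e$, $e\notin\Delta$, still have independent differentials when $\Delta$ is fixed. They are therefore local coordinates. So the admissible configurations locally form a curve parametrised by $c$.

Follow this curve from the given packing over a maximal interval $[-1,c^*)$. Choose a sequence $c\to c^*$ along which each disc converges to a disc or a point.

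Suppose some discs collapse, and let $X$ be a component of the subgraph of $T$ they induce. The neighbours of $X$ converge to discs through one point. Only the pair $u,v$ can overlap. So either $X$ has at most two neighbours, or its neighbours are $u,v$ and one other vertex. This gives a cut of size at most two in $T$ or $T/uv$, separating $X$ from a vertex of $\Delta$. Hence no disc collapses.

Suppose $c^*<1$. No point lies on three limit discs: two of them would be $D_u,D_v$, and a third disc touching both at one point would force them to be nested. Replace $D_v$ by the closure of $D_v\setminus D_u$. We obtain interior-disjoint closed topological discs with no triple point, and the intersection graph is unchanged. This graph is planar and contains $T$, so it equals $T$. The limit is therefore admissible and the curve extends, a contradiction.

Thus $c^*=1$, and by (1) the limit discs $D_u,D_v$ are nested. If they were distinct, both $D_a$ and $D_b$ would touch them at their unique common boundary point, which is impossible. So $D_u=D_v$. ∎

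## 4. Tangencies with generic radii do not degenerate

In this section $k$ is a field of characteristic zero. We give points coordinates $(z_i,w_i)$ and define the squared length of $ij$ to be $(z_i-z_j)(w_i-w_j)$. For a real framework, $z_i$ is $p_i$ regarded as a complex number, and $w_i=\bar z_i$.

### 4.1 A counting lemma

Let $U$ be a finite set, let $r_i\in k$ ($i\in U$) be algebraically independent over $\mathbb Q$, and let $(Z_i,W_i)\in k^2$.

A *pencil* is a set $P\subseteq U$ with $|P|\ge2$, together with a point $(\zeta_P,\eta_P)$ and elements $\tau_{iP}\in k^*$ ($i\in P$), all equal up to sign, such that
$$Z_i+r_i\tau_{iP}=\zeta_P,\qquad W_i+r_i/\tau_{iP}=\eta_P\qquad(i\in P).\tag{4}$$
Geometrically, this is a family of circles tangent at one point. Since $r_i\ne\pm r_j$, the $Z_i$ in a pencil are distinct.

A finite family of pencils is *separated* if $\tau_{iP}\ne\tau_{iP'}$ whenever $i$ lies in two different members $P,P'$.

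A *load* on $P$ is a family $(\alpha_{iP},\beta_{iP})_{i\in P}$ with
$$\sum_i\alpha_{iP}=\sum_i\beta_{iP}=\sum_i(\alpha_{iP}Z_i-\beta_{iP}W_i)=0.\tag{5}$$
The loads on $P$ form a space of dimension $2|P|-3$.

Let $Z(U)$ and $W(U)$ be the sets of values taken by $Z$ and $W$. Define
$$\Phi:\bigoplus_P\{\text{loads on }P\}\longrightarrow k^{Z(U)}\oplus k^{W(U)}$$
by adding the $\alpha_{iP}$ with a given value of $Z_i$, and the $\beta_{iP}$ with a given value of $W_i$.

**Lemma 9.** *For a nonempty separated family, $\Phi$ is injective and*
$$\sum_P(2|P|-3)\le|Z(U)|+|W(U)|-3.$$

*Proof.* By (5), the image of $\Phi$ satisfies three linear conditions. They are independent because $Z$ is not constant. So it suffices to prove injectivity.

Suppose the kernel is nonzero. Choose a nonzero element of it with as few nonzero pairs $(\alpha_{iP},\beta_{iP})$ as possible. Remove $i$ from $P$ whenever this pair is zero, and discard empty pencils and unused elements of $U$. By (5), no pencil is reduced to a single element.

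For the reduced family, minimality shows that a kernel element vanishing at one incidence $(i,P)$ is zero. So the kernel has dimension at most two, and
$$\sum_P(2|P|-3)\le|Z(U)|+|W(U)|-1.\tag{6}$$

Put $\gamma_{iP}=\alpha_{iP}\tau_{iP}+\beta_{iP}/\tau_{iP}$. Equations (4) and (5) give
$$\sum_{i\in P}r_i(\alpha_{iP}\tau_{iP}-\beta_{iP}/\tau_{iP})=0.\tag{7}$$
For a derivation $\partial$ of $k$, the ratio $\partial\tau_{iP}/\tau_{iP}$ does not depend on $i\in P$. Differentiating (4) and using (5) and (7), we get
$$\sum_{i\in P}(\alpha_{iP}\,\partial Z_i+\beta_{iP}\,\partial W_i)=-\sum_{i\in P}\gamma_{iP}\,\partial r_i .$$
The left sides sum to zero over $P$, because our element lies in $\ker\Phi$. By algebraic independence, the $\partial r_i$ can be prescribed freely. Hence
$$\sum_{P\ni i}\gamma_{iP}=0\quad\text{for every }i.\tag{8}$$

The nonzero vector $f_{iP}=(\alpha_{iP},\beta_{iP},\gamma_{iP})$ lies in the plane $\Pi(\tau_{iP})$, where
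$$\Pi(\tau)=\{(\alpha,\beta,\gamma):\gamma=\alpha\tau+\beta/\tau\}.$$
If $|P|=2$, then (5) and (7) give $\alpha_{iP}\tau_{iP}=\beta_{iP}/\tau_{iP}$. In that case $f_{iP}$ is a multiple of $\kappa(\tau_{iP})$, where $\kappa(\tau)=(1/\tau,\tau,2)$. Three vectors $\kappa(\tau)$ with distinct $\tau$ are independent, and $\kappa(\tau')\in\Pi(\tau)$ only if $\tau'=\tau$.

Let $A_i$ be the number of $j\in U$ with $Z_j=Z_i$, and $B_i$ the number with $W_j=W_i$. Consider $\sum_{P\ni i}f_{iP}$. Its third coordinate vanishes by (8). Its first vanishes if $A_i=1$, and its second vanishes if $B_i=1$.

Let $\mu_i$ count the pencils containing $i$, with those of size at least three counted twice. We claim that
$$1/A_i+1/B_i\le\mu_i/2.\tag{9}$$

- The case $\mu_i=1$ is excluded by (8).
- Suppose $\mu_i=2$. We have either one vector in a plane $\Pi(\tau)$, or multiples of two vectors $\kappa(\tau)\ne\kappa(\tau')$. In both cases, if the third coordinate and one other coordinate of the sum vanish, then every summand vanishes. So $A_i,B_i\ge2$.
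- Suppose $\mu_i=3$. The vectors $f_{iP}$ are then independent, so $A_i$ and $B_i$ are not both 1.
- If $\mu_i\ge4$, then (9) is trivial.

Summing (9), and using $|P|\le2|P|-3$ for $|P|\ge3$, gives
$$|Z(U)|+|W(U)|\le\tfrac12\sum_i\mu_i\le\sum_P(2|P|-3).$$
This contradicts (6). ∎

### 4.2 Specialising to an internal tangency

A framework is *pinned* at an edge $oo'$ of nonzero length if $z_o=w_o=0$ and $z_{o'}=w_{o'}$.

For a pinned stress-free Laman framework, the length equations and the three pinning equations together have an invertible Jacobian. Indeed, the infinitesimal motions are spanned by the two translations and the rotation $(z,-w)$, and pinning removes these.

Let $\nu$ be the order valuation on the Laurent series field $k((s))$. The idea of sorting edges by valuation, used below, comes from [4, 10].

**Proposition 10.** *Let $J$ be a planar Laman graph with an edge $ab$ that lies in no triangle. Let $r_i\in k$, $i\in V(J)$, be algebraically independent over $\mathbb Q$. Consider a framework of $J$ over $k((s))$, pinned at an edge other than $ab$. Suppose its squared lengths are*
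$$(r_i+r_j)^2\ \text{ for }ij\ne ab,\qquad (r_a-r_b)^2+\varepsilon\ \text{ for }ab,$$
*where $0<\nu(\varepsilon)<\infty$. Then all its coordinates lie in $k[[\varepsilon]]$.*

*Proof.* Write $J=(V,E)$ and $m=|V|$. Set $\sigma_{ab}=-1$, and $\sigma_e=1$ for all other edges.

Every squared length has valuation zero. Define the *level* of an edge $ij$ to be
$$\nu(z_i-z_j)=-\nu(w_i-w_j).$$
Let $E_h$ be the set of edges of level $h$, and define $E_{\ge h}$, $E_{>h}$ and so on accordingly. For $E'\subseteq E$, let $c(E')$ be the number of components of $(V,E')$.

*Leading terms.* Fix a level $h$ that occurs. Choose a root in each component of $(V,E_{\ge h})$. Let $Z_i$ be the constant term of the power series $s^{-h}(z_i-z_{\rm root})$, using the root of the component of $i$. Similarly, using roots in $(V,E_{\le h})$, let $W_i$ be the constant term of $s^h(w_i-w_{\rm root})$.

The function $Z$ is constant on components of $(V,E_{>h})$ and vanishes at all its roots. The analogous statement holds for $W$. Thus
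$$|Z(V)|\le c(E_{>h})-c(E_{\ge h})+1,\qquad |W(V)|\le c(E_{<h})-c(E_{\le h})+1.\tag{10}$$

*Pencils.* For $e=ij\in E_h$ we have $(Z_i-Z_j)(W_i-W_j)=(r_i+\sigma_er_j)^2$. Put
$$\tau_{ie}=\frac{Z_j-Z_i}{r_i+\sigma_er_j}.$$
Then $\tau_{je}=-\sigma_e\tau_{ie}$, and the point $(Z_i+r_i\tau_{ie},\,W_i+r_i/\tau_{ie})$ is the same for both ends of $e$.

Generate an equivalence relation on $E_h$ by relating $e,e'$ when they share a vertex $i$ with $\tau_{ie}=\tau_{ie'}$. The point above is constant on each class. So, within a class, $\tau_{ie}$ depends only on $i$, and these values agree up to sign. The vertex sets of the classes therefore form a separated family of pencils.

By sparsity, Lemma 9 and (10),
$$|E_h|\le\sum_P(2|P|-3)\le c(E_{>h})-c(E_{\ge h})+c(E_{<h})-c(E_{\le h})-1.$$
Sum over the $L$ levels that occur. The right side telescopes, giving
$$2m-3\le2(m-1)-L.$$
Hence $L=1$ and equality holds throughout. The pinned edge has level zero, so all coordinates lie in $k[[s]]$. Taking $o$ as the root, their constant terms are $(Z_i,W_i)$.

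*The limit is stress-free.* By equality, a class with vertex set $P$ has exactly $2|P|-3$ edges. If $|P|\ge3$, it contains a triangle, since a triangle-free planar graph on $P$ has at most $2|P|-4$ edges. This triangle does not use $ab$, so $\tau_{iP}$ changes sign along each of its three edges. That is impossible. So every class is a single edge.

A stress $\omega$ of the framework $(Z,W)$ now defines a load on each edge $e=ij$, by
$$(\alpha_{ie},\beta_{ie})=\omega_{ij}(W_i-W_j,\ Z_i-Z_j).$$
Together these loads lie in $\ker\Phi$, so $\omega=0$ by Lemma 9.

The length and pinning equations have coefficients in $k[\varepsilon]$, and we have shown that their Jacobian is invertible at $(Z,W)$. By Hensel's lemma, they have a solution in $k[[\varepsilon]]$ with constant term $(Z,W)$, and it is the only solution in $k[[s]]$ with that constant term. So it is the given framework. ∎

## 5. The induction

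For a vertex set $X$ of a Laman graph, put $\delta(X)=2|X|-e(X)$. Then $\delta(X)\ge2$ for nonempty $X$, and $\delta(X)\ge3$ if $|X|\ge2$. Also
$$\delta(X\cup Y)=\delta(X)+\delta(Y)-\delta(X\cap Y)-e(X\setminus Y,\,Y\setminus X).\tag{11}$$

**Lemma 11.** *Let $uavb$ bound a face of a plane Laman graph $G$. After possibly exchanging the pairs $\{u,v\}$ and $\{a,b\}$, the following hold. The vertices $u,v$ are nonadjacent, their only common neighbours are $a,b$, and identifying them (merging parallel edges) gives a Laman graph.*

*Proof.* Suppose $\{u,v\}$ fails. We first find a set $X\ni u,v$ such that, with $j=|X\cap\{a,b\}|$,
$$j\le1,\qquad \delta(X)\le4-j,\qquad G[X\setminus\{a,b\}]\text{ contains a }u\text{–}v\text{ path}.$$
If $uv$ is an edge, take $X=\{u,v\}$. If $u,v$ have a third common neighbour, take it together with $u,v$.

Otherwise the identified graph has the Laman number of edges, so it violates sparsity on a set containing the merged vertex. The preimage $X$ of this set has $|X|\ge3$ and $e(X)-j\ge2(|X|-1)-2$. Thus $\delta(X)\le4-j$, which forces $j\le1$. If $j=0$, then $G[X]$ is connected, since otherwise $\delta(X)\ge5$. If $j=1$, then $G[X]$ is Laman and hence 2-connected. In both cases the path exists.

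Suppose $\{a,b\}$ also fails, with corresponding set $Y$ and number $j'$. By planarity, the two paths share a vertex not on the face. So $\delta(X\cap Y)\ge2$, and $\delta(X\cap Y)\ge3$ if $j+j'>0$. Counting only the edges of the face in the last term of (11), we get
$$\delta(X\cup Y)\le8-j-j'-\delta(X\cap Y)-(2-j)(2-j')\le2,$$
a contradiction. ∎

**Theorem 12.** *If $G$ is a planar Laman graph with $n\ge3$ vertices, then every $G$-packing lies in a good component of $M(G)$.*

*Proof.* We use induction on $n$. Three mutually touching Euclidean discs are stress-free, so let $n\ge4$.

Let $\mathcal M$ be the component containing a given $G$-packing. By Lemma 4, we can open all contacts outside $G$. So assume the contact graph is exactly $G$, and give $G$ the resulting embedding.

The induction hypothesis and Lemma 5 give:

**(∗)** Near any Euclidean $G$-packing, there is an open dense set of configurations in $M(G)$ on which every proper induced Laman subgraph is stress-free.

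**Case 1: $G$ has a vertex $y$ of degree 2.**

Put the packing in general position. By (∗), perturb it so that $G-y$ is stress-free. The two edges at $y$ are not collinear, so $G$ is stress-free and $\mathcal M$ is good.

**Case 2: $G$ has a quadrilateral face $F=uavb$.**

Label it as in Lemma 11, and let $G'$ be the Laman graph obtained by identifying $u$ and $v$. Apply Lemma 6, and then Lemma 7 to the corner $u,a,v$. Delete the new discs inside $F$. The contact graph is now a triangulation $T\supseteq G$ with faces $uav$ and $ubv$.

By Lemma 6, no remaining new disc touches two old discs that are nonadjacent in $G$. So $a,b$ are the only common neighbours of $u,v$ in $T$. Apply Lemma 8 and forget the new discs. We obtain a limit $x^*$ of points of $\mathcal M$. It is a $G'$-packing with one disc listed twice.

We check that $x^*\in M(G)$. Let $\omega$ solve (2) for $G$ at $x^*$. Adding the equations at $u$ and $v$ gives a solution for $G'$, in which the weights of merged edges are added. This solution vanishes by Lemma 4, so $\omega$ is supported on the four edges of $F$. The contact points of $D_a$ and $D_b$ on $D_u=D_v$ are distinct. Hence the equations at $u$ and $v$ give $\omega=0$.

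Components are closed in $M(G)$, so $x^*\in\mathcal M$.

Put the $G'$-packing in general position. By induction, there are arbitrarily close stress-free configurations in $M(G')$. Doubling the merged disc in one of them gives a point of $\mathcal M$.

By the same addition of equations, any stress of $G$ at this point is supported on $F$. It then vanishes, because $p_a,p_u,p_b$ are not collinear. (This is the coincident-point argument for vertex splitting; compare [14].) So $\mathcal M$ is good.

**Case 3: $G$ has minimum degree 3 and no quadrilateral face.**

Here $n\ge6$. *Every 4-cycle lies in a proper induced Laman subgraph.* If the cycle has a chord, its own vertices give one. Otherwise there are vertices strictly on both sides of it. By (11), the vertex sets $X,Y$ of the two closed sides satisfy $\delta(X)+\delta(Y)=3+4$. So one of them induces a proper Laman subgraph.

Suppose $\mathcal M$ is not good. Then every Euclidean configuration in $\mathcal M$ has a nonzero stress. By (F1), choose a vertex $y$ with exactly three neighbours $a,b,c$ such that $a,b$ are nonadjacent and $J=G-y+ab$ is Laman.

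*Step 1: choosing a configuration.* The vertices $a,y,b$ are consecutive on a face. By Lemmas 6 and 7, $\mathcal M$ contains a $(G+ab)$-packing, which we put in general position. Removing $D_y$ leaves a $J$-packing. So $J$ is planar, and by induction this $J$-packing is a limit of stress-free configurations in $M(J)$.

The three contact points on $D_y$ are distinct. By the implicit function theorem, after any small perturbation of $D_a,D_b,D_c$ there is a unique nearby disc touching all three. So $D_y$ can always be reinserted.

Thus $\mathcal M$ has points arbitrarily close to our packing at which the framework $(J,p)$ is stress-free. This is an open condition on $\mathcal M$, as it does not require $D_a,D_b$ to touch. By (∗), there is a nonempty open set $O\subseteq\mathcal M$ of configurations in general position on which $J$ and all proper induced Laman subgraphs of $G$ are stress-free.

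The edge lengths of a stress-free framework can be varied freely in a neighbourhood. Reinserting $D_y$ as above, we can therefore choose a configuration in $O$ for which
$$r_i\ (i\ne y)\quad\text{and}\quad d=|p_a-p_b|^2$$
are algebraically independent. By an isometry, pin it at an edge of $G-y$.

Let $k\subset\mathbb C$ be the algebraic closure of $\mathbb Q(r_i:i\ne y)$. For $j\in\{a,b,c\}$, put $\ell_j=r_y+r_j$ and write
$$z_j-z_y=\ell_jt_j,\qquad w_j-w_y=\ell_j/t_j .$$
The numbers $t_a,t_b,t_c$ are distinct.

*Step 2: $r_y\in k$.* Otherwise some derivation $\partial$ of $\mathbb C$ vanishes on $k$ and has $\partial r_y=1$. Let $\omega\ne0$ be a stress of $G$. Apply $\partial$ to the edge equations and sum with weights $\omega$. The position terms cancel, leaving $\sum_j\omega_{yj}\ell_j=0$. Together with equilibrium at $y$, this gives
$$\sum_{j\in\{a,b,c\}}\omega_{yj}\ell_j\,(t_j,\,1/t_j,\,1)=0.$$
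These three vectors are independent, so all $\omega_{yj}$ vanish. Then $\omega$ is a nonzero stress of $G-y\subseteq J$, a contradiction.

*Step 3: $ab$ lies in no triangle of $J$.* Otherwise $a,y,b$ lie on a 4-cycle of $G$, and hence in a proper induced Laman subgraph. That subgraph is infinitesimally rigid, by the choice of $O$.

Take a derivation of $\mathbb C$ that vanishes on $k$ and has $\partial d=1$. By Step 2, it kills every edge length of $G$. So $(\partial z,\partial w)$ is a complex infinitesimal motion of the subgraph that changes the distance from $a$ to $b$, a contradiction.

*Step 4: the final contradiction.* Let $K=k(z_i,w_i:i\ne y)$. A derivation of $K$ over $k(d)$ gives a pinned infinitesimal motion of $J$, so it is zero. Hence $K$ is a finite extension of $k(d)$, that is, a function field in one variable over $k$.

Subtracting the three edge equations at $y$ from one another gives two linear equations for $z_y,w_y$. Their coefficients lie in $K$, by Step 2. They are independent, since $p_a,p_b,p_c$ are not collinear. Thus $z_y,w_y\in K$, and $\lambda=t_a/t_b$ lies in $K$.

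Expanding $d=(\ell_at_a-\ell_bt_b)(\ell_a/t_a-\ell_b/t_b)$ gives
$$\varepsilon:=d-(r_a-r_b)^2=-\ell_a\ell_b\,\frac{(\lambda-1)^2}{\lambda}.\tag{12}$$
Since $d\notin k$, we have $\lambda\notin k$. So $\lambda-1$ has a zero on the smooth projective curve with function field $K$. Expansion at that point gives an embedding $K\subseteq k((s))$ with $\nu(\lambda-1)>0$. By (12),
$$\nu(\varepsilon)=2\,\nu(\lambda-1)>0.$$

By Step 3, Proposition 10 applies to $J$ and gives $K\subseteq k((\varepsilon))$. So $\nu(\lambda-1)$ is an integer multiple of $\nu(\varepsilon)$. This is a contradiction, and $\mathcal M$ is good. ∎

## 6. Proofs of the main results

**Proof of Theorem 2.** The statement is immediate for at most two vertices, so assume there are at least three. Take a packing in $S_G$.

If its contact graph is disconnected, choose a closest pair of discs in different components. Insert the disc whose diameter is the shortest segment between them. By minimality, it overlaps no other disc. Repeat until the contact graph is connected.

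By Lemma 6, we can add more discs and deform, keeping all contacts, to a packing whose contact graph is a triangulation $T\supseteq G$.

The graph $T$ has a spanning Laman subgraph. To see this, order its faces so that each face after the first shares an edge with an earlier one. Start with the first triangle, and attach each further vertex by two edges of the first face containing it. By (F1), $G$ therefore extends to a spanning Laman subgraph $\widetilde G$ of $T$.

Make the packing Euclidean by a Möbius transformation. By Theorem 12, there are arbitrarily close stress-free configurations in $M(\widetilde G)$. Their restrictions to $G$ are stress-free, and they lie in the component of $M(G)$ containing the original packing. So that component is good.

Since $S_G$ is open in $M(G)$, the stress-free packings are open and dense in $S_G$. Near each of them the radius map is a submersion, hence open. Generic vectors are dense in $\mathbb R^V$, so packings with generic radii are dense in $S_G$. ∎

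**Proof of Theorem 1.** Necessity is the theorem of [6]. Conversely, if $G$ is planar and sparse, then $S_G\ne\emptyset$ by [11], and Theorem 2 applies. ∎

**Proof of Corollary 3.** The case of at most two discs is immediate. Otherwise the packing is Möbius equivalent to a Euclidean one, so its component is good.

At a point where (3) is a submersion, it remains a submersion when $N$ is replaced by a nearby timelike or spacelike vector. The Möbius group preserves the component, and acts transitively on timelike lines and on spacelike lines. So for every timelike or spacelike $N'$, the map $x\mapsto(\langle x_i,N'\rangle)_i$ is a submersion somewhere on the component, and hence on an open dense subset of it.

For $N'=(0,0,0,-1)$, its coordinates are the cotangents of the spherical radii. For $N'=(0,0,-1,0)$ and discs inside the unit disc, they are the hyperbolic cotangents of the hyperbolic radii. The conclusion follows as in Theorem 2. ∎

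The three-dimensional conjecture of Ozkan et al., that sphere packings with generic radii are stress-free (see [8]), is not addressed here. For another recent use of geometric vertex splitting, in diameter graphs, see Damásdi [9].
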